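\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\tX}{\widetilde X}\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\sw}{sw}

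\begin{document}

\title[The Campillo--Delgado--Gusein-Zade formula]{The Campillo--Delgado--Gusein-Zade formula for arbitrary line bundles and for arbitrary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'emethi proved that the analytic and topological Poincar\'e series of a splice-quotient singularity coincide. We determine the exact range of this identity in two wider settings. (1) If the link is a rational homology sphere, then for any analytic structure and any line bundle the identity holds if and only if it holds at the monomial cycles. For the local ring itself this is a finite condition, strictly weaker than being a splice-quotient. (2) For an arbitrary link, with genera and cycles allowed, the identity for natural line bundles is equivalent to an end curve condition. (3) For trees with arbitrary genera we characterize the exceptional curves on which this condition can be realized.
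\end{abstract}

\maketitle

\section{Introduction}

The exceptional curves of a resolution of a normal surface singularity define a multi-index filtration on the local ring, and on the sections of every line bundle. Campillo, Delgado and Gusein-Zade \cite{CDG,CDG2} discovered that for rational singularities its Poincar\'e series is given by a product read from the resolution graph. N\'emethi extended their formula to minimally elliptic singularities \cite{N1}, and then to all the splice-quotients of Neumann and Wahl \cite[Theorem 4.1.1]{N2}.

The last theorem has three hypotheses: the link is a rational homology sphere, the line bundles are natural, and the resolution satisfies the end curve condition. If one keeps the first two and asks for the formula for all natural line bundles simultaneously, then the third is necessary \cite{N4}. Outside this setting less is known. L\'aszl\'o and Nagy \cite{LN} bounded the cohomology of certain non-natural line bundles of splice-quotients. Nagy and N\'emethi \cite{NNc} proved a version of the formula for cusps, and proposed it as a model for other links with positive first Betti number.

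Our first result, Theorem (\ref{th:A}), removes the second and third hypotheses. For any singularity with rational homology sphere link and any single line bundle, the formula holds if and only if the twists of the bundle with monomial Chern class have no fixed components. For the trivial bundle this characterizes the singularities satisfying the original, non-equivariant formula of \cite{CDG}. Their geometric genus is given by the Seiberg--Witten invariant. They need not be splice-quotients, or even $\Q$-Gorenstein, see (\ref{ss:ex}).

The second result, Theorem (\ref{th:B}), removes the first hypothesis. For an arbitrary link the right hand side of the formula is an invariant of the reduced exceptional curve, as in \cite{NNc}, and its integral over the Picard group is again a topological product. We extend the end curve condition to this generality and prove that it is equivalent to the formula. Each of the two theorems contains \cite[Theorem 4.1.1]{N2}. In Theorem (\ref{th:C}) we determine which trees of curves, of any genera, support such singularities. This extends the existence theorem of \cite{NW1}.

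The proofs rest on a criterion (\ref{th:crit}) which applies to every normal surface singularity. The argument of \cite{N2} deletes one end at a time, using Braun's lemma that monomials in the end curve sections generate all sections \cite{Br}. We keep the idea of generation by monomials. However, we define monomials without end curve sections, and we cut the exceptional curve at any separating point. For a single line bundle, the passage of the hypothesis to subgraphs requires a further semicontinuity argument.

Two questions remain open for graphs with cycles: a necessary and sufficient condition for a single line bundle, and the analogue of (\ref{th:C}).

\section{Notations and motivations}

\subsection{Resolutions}\label{ss:not}
Let $(X,o)$ be a complex normal surface singularity and $\tX\to X$ a good resolution, regarded as a germ along the exceptional curve $E=\bigcup_{v\in\cV}E_v$. Thus the $E_v$ are smooth and cross normally. We write $\Gamma$ for the dual graph and $g_v$ for the genus of $E_v$, and we put $\delta_v=(E-E_v,E_v)$ and $E_I=\sum_{v\in I}E_v$. The set of \emph{rational ends} is $\cE=\{v: g_v=0,\ \delta_v=1\}$.

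Let $L$ be the lattice of cycles $a=\sum a_vE_v$, let $L'\subset L\otimes\Q$ be its dual, and put $H=L'/L$. The basis $E_v^*$ of $L'$ is defined by $(E_v^*,E_v)=-1$ and $(E_v^*,E_w)=0$ for $w\ne v$. All coefficients of $E^*_v$ are positive. Chern classes and the canonical class $K$ are viewed in $L'$.

For a connected reduced curve $Y\subset E$ with vertex set $\cV_Y$, let $X_Y$ be the germ of $\tX$ along $Y$. It is again a resolution of a normal singularity. We abbreviate $H^0(X_Y,\cL)$ to $H^0_Y(\cL)$. A section on $X_Y$ or on $Y$ is \emph{regular} if it vanishes identically on no component of $Y$. We use the vanishing theorem \cite[(3.2)]{La}:
\begin{equation}\label{eq:van}
H^1(X_Y,\cL)=0\quad\text{if }\deg\cL|_{E_v}\ge (K,E_v)\text{ for all }v\in\cV_Y .
\end{equation}

\subsection{The two sides of the formula}
For $\cL\in\Pic(\tX)$, the coefficient of the analytic Poincar\'e series is
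\[
h_Y(\cL)=\sum_{I\subset\cV_Y}(-1)^{|I|+1}\dim H^0_Y(\cL)/H^0_Y(\cL(-E_I)).
\]
Let $T=H^0(Y,\cL|_Y)$, and let $A\subset T$ be the image of $H^0_Y(\cL)$. Denote their subsets of regular sections by $T^{\rm reg}$ and $A^{\rm reg}$. By inclusion--exclusion, $h_Y(\cL)=\chi_{\rm top}(\PP A^{\rm reg})$. Following \cite{N4,NNc} we compare it with
\[
z_Y(\cL)=\chi_{\rm top}(\PP T^{\rm reg}),
\]
which depends only on the nodal curve $Y$ and on $\cL|_Y$. For $Y=E$ we omit the subscript. The \emph{Campillo--Delgado--Gusein-Zade formula for $\cL$} is the statement
\begin{equation}\label{eq:CDG}
h(\cL(-l))=z(\cL(-l))\quad\text{for all }l\in L.
\end{equation}
By (\ref{prop:gen})(3) below, for rational homology sphere links this is the usual formula.

\subsection{Natural line bundles}
The restriction $\Pic(\tX)\to\Pic(E)$ is onto. The exponential identifies its kernel with the vector space $H^1(\cO_{\tX}(-E))$. This kernel is divisible and meets $\{\cO(l):l\in L\}$ trivially. Hence there are subgroups $N\subset\Pic(\tX)$ which contain every $\cO(l)$ and map isomorphically onto $\Pic(E)$. We call such a subgroup a \emph{natural system}.

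Since the kernel is torsion free, $N$ contains every line bundle having a positive power of the form $\cO(l)$. In particular, for a rational homology sphere link $N$ is unique, and consists of the natural line bundles of \cite{N2}.

\section{General results}

\subsection{Hilbert functions and the product formula}

\begin{lemma}\label{lem:fin}
Given $Y$, $\cL$ and $k\ge0$, there is an $n$ such that every $f\in H^0_Y(\cL)$ of multiplicity at least $n$ at some point of $Y$ lies in $H^0_Y(\cL(-kY))$.
\end{lemma}

\begin{proof}
Suppose $f\notin H^0_Y(\cL(-kY))$, and write $\operatorname{div}f=b+D$, where $b$ is the part supported on $Y$. Then $b\not\ge kY$, and $\cL(-b)$ has non-negative degrees on $Y$. By the positivity of the dual cycles of $Y$ there are finitely many such $b$. The multiplicity of $D$ at any point of $Y$ is at most $(D,Y)=\deg\cL(-b)|_Y$.
\end{proof}

For $v\in\cV_Y$ put $d_{Y,v}(\cL)=\dim H^0_Y(\cL)/H^0_Y(\cL(-E_v))$. Pairing $I$ with $I\cup v$ gives
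\begin{equation}\label{eq:hd}
h_Y(\cL)=\sum_{I\subset\cV_Y\setminus v}(-1)^{|I|}d_{Y,v}(\cL(-E_I)).
\end{equation}
The next facts are known for rational homology sphere links \cite{N2,NNc}. We include the short proofs because we need them for every link.

\begin{proposition}\label{prop:gen}\
\begin{enumerate}
\item For $l\ge0$ supported on $Y$, and with $a$ running over cycles supported on $Y$,
\[
\dim H^0_Y(\cL)/H^0_Y(\cL(-l))=\sum_{a\ge0,\ a\not\ge l}h_Y(\cL(-a)).
\]
\item If $l\ge0$ and $\cL(-l)$ satisfies the hypothesis of \eqref{eq:van} on $E$, then
\[
h^1(\tX,\cL)=\sum_{a\ge0,\ a\not\ge l}h(\cL(-a))-\chi(\cL|_l).
\]
\item Integrating with respect to the Euler characteristic over the line bundles on $E$ of Chern class $-l'$, one has
\[
\sum_{l'\in L'}\Big(\int_{\Pic^{-l'}(E)}z\,d\chi\Big)\bt^{l'}
=Z(\bt):=\prod_{v\in\cV}\big(1-\bt^{E_v^*}\big)^{2g_v-2+\delta_v}.
\]
\end{enumerate}
\end{proposition}

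\begin{proof}
(1) By (\ref{lem:fin}), $d_{Y,v}(\cL(-a))=0$ for all but finitely many $a\ge0$ with $a_v=0$. Summing \eqref{eq:hd} for $\cL(-a)$ over all $a\ge 0$ with $a_v=0$ gives the case $l=E_v$. The general case follows by adding one component at a time.

(2) By \eqref{eq:van}, the quotient in (1) is $H^0(\cL|_l)$, and $h^1(\cL|_l)=h^1(\tX,\cL)$.

(3) The spaces $\PP T^{\rm reg}$ are the fibres of the Abel map of $E$. So the integral is the Euler characteristic of the variety of effective Cartier divisors on $E$ of the given multidegree. A divisor through a double point has there an equation $x^i+\lambda y^j$, with unique $i,j\geq1$ and $\lambda\in\C^*$. Hence such divisors form strata with a factor $\C^*$, and contribute zero. The remaining divisors form a product of symmetric powers of the curves $E_v\setminus\operatorname{Sing}E$. Now apply Macdonald's formula $\sum_k\chi_{\rm top}(S^kC)x^k=(1-x)^{-\chi_{\rm top}(C)}$ \cite{Mac}.
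\end{proof}

\subsection{A criterion}
A \emph{bridge} is a double point of $E$ whose removal disconnects $E$. Cutting $E$ at all bridges decomposes it into \emph{blocks}, which form a tree. A block is \emph{rational} if it is isomorphic to $\PP^1$. If $\Gamma$ is a tree, the blocks are the $E_v$.

A \emph{part} is a connected union $Y$ of blocks. Then $\Pic(Y)$ is the product of the Picard groups of its blocks. Let $\Sigma_Y$ be the set of all bridges of $E$ lying on $Y$, including those where $Y$ meets the rest of $E$.

\begin{definition}
Assume that $E$ has a bridge. A line bundle $\cL$ is \emph{monomial on a block} $B$ if $\cL|_B$ has a regular section, and the evaluations of $H^0(B,\cL|_B)$ at the points of $\Sigma_B$ are non-zero and all have the same kernel. It is \emph{monomial on a part} $Y$ if it is so on each block of $Y$.

A \emph{monomial section} of $\cL$ on $X_Y$, with \emph{cycle} $a\in L_{\ge0}$, is an element $f\in H^0_Y(\cL(-a))\subset H^0_Y(\cL)$ such that $\cL(-a)$ is monomial on $Y$ and $f$, as a section of $\cL(-a)$, has no zero in $\Sigma_Y$. The cycle $a$ need not be supported on $Y$.
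\end{definition}

The definition was suggested by the extremal elements of tropical linear systems \cite{HMY}. On a rational block $E_v$, being monomial means having degree $\ge0$ if $v\in\cE$, and degree $0$ otherwise. If $\cL$ is monomial on $Y$, then a section which is non-zero at one point of $\Sigma_Y$ is non-zero at all of them.

At a bridge $q=E_v\cap E_w$ we always use coordinates with $E_v=\{x=0\}$ and $E_w=\{y=0\}$, together with a local frame of $\cL$. A monomial section is then a unit times $x^{a_v}y^{a_w}$, and we call $(a_v,a_w)$ its \emph{exponent} at $q$. We say that $x^iy^j$ is a \emph{minimal monomial} of a section $f$ if it occurs in the expansion of $f$ and no proper divisor of it does. We order monomials by total degree and then lexicographically. The \emph{initial} monomial of $f$, that is, the first one occurring in it, is minimal.

Fix a set $\Lambda\subset\Pic(\tX)$ stable under twisting by $L$. For a part $Y$ consider the following lifting condition and the following identity.
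\begin{itemize}
\item[$(\mathrm L_Y)$] If $Y$ is a block: for $\cL\in\Lambda$, every regular section of $\cL|_Y$ extends to $X_Y$. If $Y$ is not a block: every $\cL\in\Lambda$ which is monomial on $Y$ has a section on $X_Y$ with no zero in $\Sigma_Y$.
\item[$(\mathrm F_Y)$] $h_Y(\cL)=z_Y(\cL)$ for all $\cL\in\Lambda$.
\end{itemize}
For a block, the first form of $(\mathrm L_Y)$ implies the second. For a rational block it always holds, by \eqref{eq:van} applied to $\cL(-Y)$.

\begin{theorem}\label{th:crit}
Let $Y$ be a part, and assume $(\mathrm L_{Y'})$ for all parts $Y'\subset Y$. Then:
\begin{enumerate}
\item $(\mathrm F_Y)$ holds.
\item If $\cL\in\Lambda$, $q\in\Sigma_Y$, and $x^iy^j$ is a minimal monomial at $q$ of an element of $H^0_Y(\cL)$, then $\cL$ has a monomial section on $X_Y$ with exponent $(i,j)$ at $q$.
\end{enumerate}
Conversely, if $(\mathrm F_Y)$ holds for all parts and $(\mathrm L_B)$ holds for all reducible blocks, then $(\mathrm L_Y)$ holds for all parts.
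\end{theorem}

Thus, for a tree with arbitrary genera, the two families of conditions are equivalent. The proof is given in \S\ref{s:proof} and does not use \S\S\ref{s:A}--\ref{s:C}.

\section{The formula for an arbitrary line bundle}\label{s:A}

\subsection{}
In this section the link is a rational homology sphere. We assume $|\cV|\ge3$, since smaller graphs give only cyclic quotient singularities. Write $Z(\bt)=\sum c_{l'}\bt^{l'}$, and let $Z_{[l']}$ be the part of $Z$ with exponents in $l'+L$. By (\ref{prop:gen})(3), $z(\cL)=c_{-c_1(\cL)}$. A \emph{monomial cycle} is a sum $\sum_{i\in\cE}\alpha_iE_i^*$ with $\alpha_i\in\Z_{\ge0}$.

\begin{theorem}\label{th:A}
Let $(X,o)$ be any normal surface singularity with rational homology sphere link, and let $\cL\in\Pic(\tX)$ be any line bundle, with $c_1(\cL)=-l'$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sum_{l\in L}h(\cL(-l))\,\bt^{l'+l}=Z_{[l']}(\bt)$;
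\item[(b)] $\cL(-l)$ has a regular section on $\tX$ whenever $l\in L$ and $l'+l$ is a monomial cycle.
\end{enumerate}
\end{theorem}

For a natural line bundle of a splice-quotient, the products of end curve sections give (b). This recovers \cite[Theorem 4.1.1]{N2}.

Call a cycle \emph{principal} if it is the exceptional part of the divisor of a function in $\cO_{X,o}$.

\begin{corollary}\label{cor:A}\
\begin{enumerate}
\item The Poincar\'e series $\sum_{l\in L}h(\cO(-l))\bt^l$ of $\cO_{X,o}$ equals $Z_0(\bt)$ if and only if the finitely many generators of the semigroup of integral monomial cycles are principal.
\item If $\cL$ satisfies {\rm(b)}, then, with the conventions of \cite{N2} for the Seiberg--Witten invariants of the link,
\[
-h^1(\tX,\cL)=\sum_{a\in L,\ a\not\ge0}c_{l'+a}+\sw_{[-l']*\sigma_{\rm can}}+\frac{(K+2l')^2+|\cV|}{8}.
\]
In particular, the condition in {\rm(1)} implies $p_g=-\sw_{\sigma_{\rm can}}-(K^2+|\cV|)/8$.
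\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows since principal cycles form a semigroup. For (2), the main theorem of \cite{N3} states that the right hand side vanishes when all $(l',E_v)$ are sufficiently negative. So does the left hand side, by \eqref{eq:van}. By (a), (\ref{prop:gen})(1) and Riemann--Roch, the difference of the two sides does not change when $\cL$ is replaced by $\cL(-l)$ with $l\ge0$.
\end{proof}

\subsection{Proof of (\ref{th:A})}
The coefficient of $Z$ at a monomial cycle is $1$. If $h(\cL(-l))\ne0$, then $\cL(-l)$ has a regular section. Hence (a) implies (b).

Assume (b), and let $\Lambda=\{\cL(-l):l\in L\}$. By (\ref{th:crit}) it suffices to prove $(\mathrm L_Y)$ for all parts. We use induction on $|\cV_Y|$, the case of a block being automatic. Write $Y=Y_1\cup Y_2$, where the parts $Y_1\supset E_v$ and $Y_2\supset E_w$ meet only at $q=E_v\cap E_w$. By induction, (\ref{th:crit}) applies to $Y_1$ and $Y_2$. Put
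\[
l_0=|H|\sum_{i\in\cE\setminus\cV_Y}E_i^*\in L,\qquad \cM_n=\cM(-nl_0)\quad(\cM\in\Lambda).
\]
The degrees of $\cM_n$ on $Y$ do not depend on $n$.

\emph{Step 1. If $\cM\in\Lambda$ is monomial on $Y$, then for $n\gg0$ the bundle $\cM_n$ has a section on $X_Y$ with no zero in $\Sigma_Y$.}

Run through the vertices $u\notin\cV_Y\cup\cE$ in order of increasing distance from $Y$. Each has a neighbour $u'$ further from $Y$, and we twist $\cM$ by a multiple of $E_{u'}$ to make its degree on $E_u$ zero. This affects neither the vertices already treated nor $\cM|_{X_Y}$. After these twists, $-c_1(\cM_n)$ is a monomial cycle for $n\gg0$. The regular section provided by (b) has no zeros on the curves $E_u$ with $u\notin\cE$. Since $|\cV|\ge3$, these curves contain all the bridges.

\emph{Step 2. An upper bound.}

Fix $\cM\in\Lambda$ monomial on $Y$. Choose a cycle $C=C_1+C_2\ge Y$, with $C_i$ supported on $Y_i$, such that $\cM(-C)$ satisfies the hypothesis of \eqref{eq:van} on $Y$. Then $\cM_n(-C_i)$ satisfies it on $Y_i$. So for every $n$, sections of $\cM_n$ on $C$ extend to $X_Y$, and sections on $C_i$ extend to $X_{Y_i}$.

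Let $\alpha,\beta$ be the coefficients of $E_v,E_w$ in $C$. Let $V_i(n)$ be the image of $H^0(C_i,\cM_n)$ in $\cO_q/(x^\alpha,y^\beta)$. The exact sequence
\[
0\to\cO_C\to\cO_{C_1}\oplus\cO_{C_2}\to\cO_q/(x^\alpha,y^\beta)\to0
\]
gives
\begin{equation}\label{eq:MV}
h^0(C,\cM_n)=\sum_{i=1,2}\big(h^0(C_i,\cM_n)-\dim V_i(n)\big)+\dim\big(V_1(n)\cap V_2(n)\big).
\end{equation}
By $(\mathrm F_{Y_i})$ and (\ref{prop:gen})(1), $h^0(C_i,\cM_n)$ is independent of $n$. Put
\[
S_i=\{(a_v,a_w): a\in L_{\ge0},\ a_v<\alpha,\ a_w<\beta,\ \cM(-a)\text{ is monomial on }Y_i\}.
\]
Being monomial depends only on degrees, so $S_i$ is unchanged if $\cM$ is replaced by $\cM_n$. The initial monomial of a non-zero element of $V_i(n)$ is a minimal monomial of any section representing it. Hence, by (\ref{th:crit})(2) and $(\mathrm L_{Y_i})$, the set of initial exponents of $V_i(n)$ is exactly $S_i$. Therefore $\dim V_i(n)=|S_i|$, the sum over $i$ in \eqref{eq:MV} is independent of $n$, and
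\begin{equation}\label{eq:ub}
\dim\big(V_1(n)\cap V_2(n)\big)\le|S_1\cap S_2|.
\end{equation}
Equality holds if and only if every element of $S_1\cap S_2$ is an initial exponent of the intersection.

\emph{Step 3. Equality.}

Take $m\in S_1\cap S_2$, given by cycles $a^1$ and $a^2$. Only $E_v$ and $E_w$ meet both $Y_1$ and $Y_2$, so there is a cycle $a\ge0$ agreeing with $a^i$ near $Y_i$. Then $\cM(-a)$ is monomial on $Y$. By Step 1, for $n\gg0$ the bundle $\cM_n$ has a monomial section on $X_Y$ with exponent $m$. Thus \eqref{eq:ub} is an equality for $n\gg0$.

The bundle $\cO_C(-l_0)$ is trivial on $Y$, so it is given by a cocycle $\exp\eta$ with $\eta$ nilpotent. The cocycle $\exp(t\eta)$ is polynomial in $t$. Hence the $\cM_n|_C$ are the members $t=n$ of an algebraic family over the affine line. The function $h^0$ is upper semicontinuous in the Zariski topology, so $h^0(C,\cM)\ge h^0(C,\cM_n)$ for $n\gg0$. By \eqref{eq:MV}, equality holds in \eqref{eq:ub} for $n=0$ as well.

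Since $(0,0)\in S_1\cap S_2$, some section of $\cM|_C$ is non-zero at $q$. It extends to $X_Y$, and it has no zero in $\Sigma_Y$ because $\cM$ is monomial. This proves $(\mathrm L_Y)$. \qed

\subsection{An example which is not a splice-quotient}\label{ss:ex}
Let $F\subset\PP^2$ be the union of four lines $F_i=\{y=\lambda_ix\}$ through the origin $O$. The function $u=1/x$ identifies $F_i\setminus O$ with $\C$. For a divisor $D$ on $F\setminus O$, let $p_k(D)\in\C^4$ have as its $i$-th entry the sum of $u^k$ over the points of $D$ on $F_i$, with multiplicities.

A divisor $\sum n_PP$ of multidegree zero is given on $F_i$ by $\prod_{P\in F_i}(1-u(P)x)^{n_P}$. The logarithms of these four functions form the vector $-\sum_kp_k(D)x^k/k$. It belongs to $\cO_{F,O}$ if and only if $p_k(D)\in\langle1,\lambda,\dots,\lambda^k\rangle$ for all $k$, where $\lambda^j=(\lambda_i^j)_i$. Thus a line bundle on $F$ is determined by its multidegree and by two additive invariants
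\[
\bar p_1\in\C^4/\langle1,\lambda\rangle,\qquad \bar p_2\in\C^4/\langle1,\lambda,\lambda^2\rangle\cong\C .
\]
Both vanish for $\cO_F(1)$. Each standard basis vector of $\C^4$ is non-zero in both quotients.

Choose a set $B_i$ of nine distinct points of $F_i\setminus O$ with $\bar p_1(B_i)=0$ and $\bar p_2(B_i)=1$. A suitable multiple of $\{0,\pm1,\dots,\pm4\}$ will do. Blow up these $36$ points, and let $X_0$ be the germ along the strict transform of $F$. The intersection matrix has $F_i^2=-8$ and $(F_i,F_j)=1$, so $F$ contracts to a normal singularity $(X,o)$. Blowing up $O$ gives a good resolution $\tX$. Its graph is a $(-1)$-vertex with four $(-9)$-ends.

The bundle $\cO_F(-kF)$ has degree $5k$ on each line, and $\omega_F=\cO_F(1)$. Hence $H^1(\cO_F(-kF))=0$ for $k\ge1$, and $\Pic(X_0)=\Pic(F)$. With $n=\sum n_i$, the restriction of $\cO(-\sum n_iF_i)$ to $F$ is $\cO_F(-n)(\sum n_iB_i)$. It has total degree $5n$, and $(\bar p_1,\bar p_2)=(0,n)$. Consequently the natural line bundle of multidegree $(\alpha_i)$ has
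\[
(\bar p_1,\bar p_2)=\big(0,\tfrac15\textstyle\sum\alpha_i\big).
\]

Suppose that all $\alpha_i\ge0$ and some $\alpha_j\ge2$. Then every bundle of this multidegree with $\bar p_1=0$ has a regular section on $X_0$. Indeed, put two points at $u=\pm c$ on $F_j$ and all the others at $u=0$, choose $c$ to match $\bar p_2$, and extend the points to transversal curves.

A non-zero integral monomial cycle has $\sum\alpha_i\ge5$, so it is principal. By (\ref{cor:A}), the Poincar\'e series of $\cO_{X,o}$ is $Z_0$. On the other hand, $K_{X_0}+F$ has multidegree $(1,1,1,1)$ and $\bar p_2=0\ne4/5$. So $K_{X_0}$ is not natural, and $(X,o)$ is not $\Q$-Gorenstein. In particular it is not a splice-quotient.

The same surface carries non-natural bundles satisfying the formula. Every monomial cycle in $2E_1^*+L$ has $\alpha_1-\alpha_2\equiv2\pmod 9$, hence some $\alpha_j\ge2$. So all bundles with $c_1=-2E_1^*$ and $\bar p_1=0$ satisfy (b). They form an affine line, and only one of them is natural.

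\section{The formula for an arbitrary link}\label{s:B}

\subsection{}
Now $(X,o)$ and $\tX$ are arbitrary. Fix a natural system $N$. An \emph{$N$-curve} is an effective divisor on $\tX$ which contains no $E_v$ and whose class lies in $N$.

\begin{definition}
The pair $(\tX,N)$ satisfies the \emph{end curve condition} if:
\begin{itemize}
\item[(E1)] for each $i\in\cE$ there is an $N$-curve $H_i$ of Chern class $-E_i^*$;
\item[(E2)] each effective Cartier divisor $D$ on $E$ which is supported at one point and has $h^0(\cO_E(D))=1$ is cut out by an $N$-curve.
\end{itemize}
\end{definition}

For a rational homology sphere link (E2) is empty. In that case (E1) is the condition of Neumann and Wahl, which characterizes splice-quotients \cite{NW2}.

\begin{theorem}\label{th:B}
For any normal surface singularity, any good resolution and any natural system $N$, the following are equivalent:
\begin{enumerate}
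\item[(a)] $h(\cL)=z(\cL)$ for all $\cL\in N$;
\item[(b)] $(\tX,N)$ satisfies the end curve condition.
\end{enumerate}
\end{theorem}

Together with (\ref{prop:gen}) this gives:

\begin{corollary}
Assume the end curve condition. Then for $\cL\in N$ and $l\ge0$,
\[
\dim H^0(\tX,\cL)/H^0(\tX,\cL(-l))=\sum_{a\ge0,\ a\not\ge l}z(\cL(-a)).
\]
These numbers and $h^1(\tX,\cL)$ depend only on $E$, the bundles $\cO_E(E_v)$, and $\cL|_E$. This applies in particular to the divisorial Hilbert series of $\cO_{X,o}$ and to $p_g$. Moreover, identifying $N$ with $\Pic(E)$,
\[
\int_{N}h(\cL)\,\bt^{-c_1(\cL)}\,d\chi=\prod_{v\in\cV}\big(1-\bt^{E_v^*}\big)^{2g_v-2+\delta_v}.
\]
\end{corollary}

\subsection{Preparations}
In this subsection we assume the end curve condition. Call an effective Cartier divisor on $E$ \emph{admissible} if its support avoids the bridges and the rational blocks.

\begin{lemma}\label{lem:cut}
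Every admissible divisor $D$ is cut out by an $N$-curve.
\end{lemma}

\begin{proof}
We use induction on $\deg D$. We may assume that $D\neq0$, and that $D$ is not a sum of two non-zero effective Cartier divisors. Then $D$ is a smooth point of $E$, or is supported at one double point. By (E2) we may also assume $h^0(\cO_E(D))\ge2$.

Suppose $D$ is a smooth point, lying on $E_u$. A non-constant function in $H^0(\cO_E(D))$ is constant on each connected component of $\overline{E\setminus E_u}$, and maps $E_u$ isomorphically to $\PP^1$. So each of these components meets $E_u$ only once, and $E_u$ is a rational block. This contradicts admissibility.

Hence $D$ is supported at a double point, and $\deg D\ge2$. A double point $p$ which is not a bridge supports at most one member of $|D|$. Indeed, the quotient of two such members has no zeros or poles on any $E_v$. So it is constant on each $E_v$, and the constants agree since $E\setminus p$ is connected.

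Therefore a general member of $|D|$ is a sum of two admissible divisors of smaller degree. By induction it is cut out by an $N$-curve. The class of this curve is the unique $\cL\in N$ restricting to $\cO_E(D)$. Thus a general section of $\cL|_E$ extends to $\tX$. By linearity all sections extend, including the one defining $D$.
\end{proof}

\begin{lemma}\label{lem:triv}
If $\cL\in N$ is trivial on a part $Y$, then it is trivial on $X_Y$.
\end{lemma}

\begin{proof}
Run through the blocks $B\not\subset Y$ in order of increasing distance from $Y$. At each step we make $\cL|_B$ trivial by twisting with a divisor which is disjoint from $Y$ and has class in $N$.

If $B$ is not rational, use the $N$-curves of (\ref{lem:cut}) through smooth points of $E$ on $B$. These points generate $\Pic(B)$. If $B=E_i$ with $i\in\cE$, use a multiple of $H_i$. If $B$ is any other rational block, use a multiple of an adjacent component further from $Y$.

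No step affects the blocks already treated, or $\cL|_{X_Y}$. At the end the bundle lies in $N$ and is trivial on $E$, so it is trivial.
\end{proof}

\subsection{Proof of (\ref{th:B})}\label{ss:pfB}
Assume (a). Let $D$ be as in (E2), and let $\cL\in N$ restrict to $\cO_E(D)$. Then $z(\cL)=1$, so $\cL$ has a regular section, and its divisor cuts out $D$. Next let $\cL\in N$ restrict to $\cO_E(p)$, where $p$ is a smooth point of $E$ on a rational end. Then $\PP T^{\rm reg}\cong\C$, so again $z(\cL)=1$. This gives (E1).

Assume (b). We verify $(\mathrm L_Y)$ for $\Lambda=N$ and all parts $Y$. Then (a) follows from (\ref{th:crit}).

Let $Y$ be a non-rational block and $s$ a regular section of $\cL|_Y$. The divisor of $s$ is an admissible divisor plus a combination of points of $\Sigma_Y$. Cut out the first by (\ref{lem:cut}), and the second by components of $E$ adjacent to $Y$. We obtain an effective divisor whose class lies in $N$ and agrees with $\cL$ on $Y$. By (\ref{lem:triv}) it agrees with $\cL$ on $X_Y$. Its defining section restricts to a non-zero multiple of $s$.

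Now let $Y$ be a part which is not a block, and let $\cL$ be monomial on $Y$. On each non-rational block of $Y$, represent $\cL$ by an admissible divisor and apply (\ref{lem:cut}). For each rational end $E_i\subset Y$ add $\deg(\cL|_{E_i})H_i$. The resulting $N$-curve avoids the bridges and represents $\cL$ on $Y$. By (\ref{lem:triv}) it represents $\cL$ on $X_Y$. \qed

\section{Singularities satisfying the end curve condition}\label{s:C}

\subsection{}
If $p_g=h^1(\cO_E)$, as for cusps, then $N=\Pic(\tX)$ and the end curve condition is automatic. For trees we can describe all exceptional curves on which the condition occurs.

Let $E$ be a nodal curve whose dual graph $\Gamma$ is a tree with $|\cV|\ge2$. Fix $\nu_v\in\Pic(E_v)$ whose degrees make $\Gamma$ negative definite. Define $\cO_E(E_u)$ to be $\nu_u$ on $E_u$ and $\cO(E_u\cap E_v)$ on every other $E_v$, and extend this linearly to $\cO_E(a)$.

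Call $v$ a \emph{node} if $g_v>0$ or $\delta_v\ge3$. For a neighbour $w$ of $v$, let $Y_{vw}$ be the connected component of $\overline{E\setminus E_v}$ containing $E_w$.

\begin{theorem}\label{th:C}
The following are equivalent:
\begin{enumerate}
\item[(a)] $E$, with normal bundles $\nu_v$, is the exceptional curve of a resolution satisfying the end curve condition for some natural system;
\item[(b)] for each node $v$ and each neighbour $w$ there is a cycle $a\ge0$ supported on $Y_{vw}$, with $a_w=1$, such that $\cO_E(-a)|_{Y_{vw}}$ has a section with no zeros at double points of $E$ and no zeros on rational components of valency two.
\end{enumerate}
\end{theorem}

Condition (b) extends Okuma's monomial condition \cite{O}, his form of the semigroup and congruence conditions of \cite{NW1}.

\begin{example}
If $Y_{vw}$ is a rational leg, take $a$ with $a_w=1$ and orthogonal to all its components but the last. So (b) holds for every star-shaped graph with rational legs, whatever the central curve. It also holds for two curves of any genera meeting at $q$, provided each $\nu_v^{-1}$ has a section which is non-zero at $q$.

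Finally, take a splice-quotient graph with two nodes and give these nodes arbitrary genera. Keep the cycles $a$ of its monomial condition. Each node $u$ lies in the support of exactly one of them, and the only new requirement is that the degree zero bundle $\cO_E(-a)|_{E_u}$ be trivial. Since $\Pic^0(E_u)$ is divisible, this holds for a suitable $\nu_u$.
\end{example}

\subsection{Proof that (a) implies (b)}
Let $q=E_v\cap E_w$ and $Y=Y_{vw}\cup E_v$. Choose a rational function $\phi$ on $E_v$ with $\phi(q)=1$ and $d\phi(q)\ne0$. If $g_v=0$, choose it with its zero and its pole at two other double points.

By (\ref{lem:cut}), $\operatorname{div}\phi$ is cut out on $Y$ by a combination of $N$-curves and components of $E$ not in $Y$. By (\ref{lem:triv}), this combination is the divisor of a meromorphic function $\Phi$ on $X_Y$ extending $\phi$.

The function $\Phi-1$ is holomorphic near $Y_{vw}$ and has the minimal monomial $y$ at $q$. By (\ref{ss:pfB}) and (\ref{th:crit})(2), $\cO$ has a monomial section near $Y_{vw}$ whose cycle has $a_v=0$ and $a_w=1$. The part of this cycle supported on $Y_{vw}$ satisfies (b).

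\subsection{Proof that (b) implies (a)}
We construct $\tX$ as a complete intersection in a toric bundle. The equations play the role of the splice diagram equations.

\emph{The ambient space.}
Let $\cN$ be the set of nodes, and put $\cR=\cV\setminus\cN$. Attach a new vertex $i^+$ to each $i\in\cE$, and choose a smooth point $p_i$ of $E$ on $E_i$. Call the enlarged tree $\Gamma^+$ and its vertex set $\cW$. Every $r\in\cR$ has exactly two neighbours in $\Gamma^+$.

For $u\in\cV$ put $\cM_u=\cO_E(E_u)$. Choose a section $s_u$ which is zero on $E_u$ and has divisor $E_u\cap E_v$ on every other $E_v$. For $u=i^+$ put $\cM_u=\cO_E(p_i)$, with its canonical section $s_u$.

Let $P=\prod_{v\in\cN}E_v$ and $G=(\C^*)^{\cR}$. For $\cM\in\Pic(E)$, let $\cM^P$ be the exterior product of the $\cM|_{E_v}$, $v\in\cN$. Let $G$ act on its fibres with weights $(\deg\cM|_{E_r})_{r\in\cR}$. In the total space of $\bigoplus_{u\in\cW}\cM_u^P$, take the points $(y_u)$ for which $\{u:y_u=0\}$ is contained in an edge of $\Gamma^+$. Let $Q$ be the quotient of this open set by $G$.

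To obtain charts, root $\Gamma^+$ at a node or at an edge. Every $r\in\cR$ then has exactly one successor. The weights of $G$ on the coordinates of these successors form a unitriangular matrix. So wherever all $y_u$ outside the root are non-zero, these coordinates can be normalized to $1$ in a unique way.

Thus $Q$ is a smooth bundle over $P$ whose fibre is a toric variety in Cox's presentation \cite{Cox}. Its fan consists of some two-dimensional faces of the orthant spanned by $\cW\setminus\cR$, each subdivided by the corresponding negative definite chain in $\cR$. In particular $Q$ is separated.

Each $\cM^P$ descends to a line bundle $\cM^Q$ on $Q$, and $y_u$ is a section of $\cM_u^Q$. The retractions $E\to E_v$ and the sections $s_u$ define a map $\iota:E\to Q$ with $\iota^*\cM^Q=\cM$ and $\iota^*y_u=s_u$.

\emph{The equations.}
Fix $v$, $w$, $a$ and a section as in (b), and let $q=E_v\cap E_w$. Since $\cO_E(-a)$ has non-negative degrees on $Y_{vw}$, the support of $a$ is all of $Y_{vw}$. Extend $a$ to $\cW$ by $a_{i^+}=\deg\cO_E(-a)|_{E_i}$ for the rational ends in $Y_{vw}$, and by zero elsewhere.

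Let $D_u$ be the divisor of the chosen section on a node $E_u\subset Y_{vw}$. Let $\sigma_{vw}$ be the product of the pullbacks to $Q$ of the canonical sections of these $\cO_{E_u}(D_u)$. Let $\tau_{vw}$ be the pullback of the canonical section of $\cO_{E_v}(q)$. The two sides of
\begin{equation}\label{eq:splice}
\tau_{vw}=c_{vw}\,\sigma_{vw}\prod_{u\in\cW}y_u^{a_u}
\end{equation}
are sections of the same line bundle. Their pullbacks by $\iota$ vanish on $Y_{vw}$ and have divisor $q$ on the connected curve $\overline{E\setminus Y_{vw}}$. So they agree for a suitable $c_{vw}\in\C^*$. Let $\tX$ be the germ along $\iota(E)$ of the subspace defined by all the equations \eqref{eq:splice}.

\emph{Smoothness.}
Let $p\in E$. If $p$ is a smooth point of $E$ on a node $E_{u_0}$, root $\Gamma^+$ at $u_0$. Otherwise root it at an edge $\{u_0,u_1\}$ containing all $u$ with $s_u(p)=0$, where $p\in E_{u_0}$. The chart at $\iota(p)$ has the following coordinates:
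\begin{itemize}
\item a local coordinate $\xi_v$ of $E_v$ for each node $v$;
\item $y_w$ for each successor $w$ of a node;
\item the $y$-coordinates of the root.
\end{itemize}
Call $(y_{u_0},\xi_{u_0})$ the \emph{free} coordinates in the first case, and $(y_{u_0},y_{u_1})$ in the second.

Each node $v$ for which $\xi_v$ is not free has exactly one neighbour $w$ which is not a successor, and $p\in Y_{vw}$. The left side of the corresponding equation has a simple zero in $\xi_v$. Its right side is divisible by a free coordinate vanishing at $\iota(p)$.

In each of the remaining equations $w$ is a successor of $v$, and $p\notin Y_{vw}$. The right side is non-zero at $\iota(p)$ and linear in $y_w$. The other $y$-coordinates occurring in it are further from the root.

Hence the Jacobian matrix with respect to the non-free coordinates is triangular and invertible. So $\tX$ is a smooth surface, with the free coordinates as local coordinates.

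If $u_0\in\cR$, the normalized $y_{u_1}$ has degree one on $E_{u_0}$. It follows in all cases that $\iota$ identifies $E$ locally with $\{\prod_{u\in\cV}y_u=0\}\subset\tX$, and that $\iota$ is injective on each component. Since $\iota(p)$ determines the components containing $p$, the map $\iota$ is an embedding. Moreover $\operatorname{div}y_u=E_u$ for $u\in\cV$. Thus the normal bundles are the $\nu_u$, and $E$ contracts by Grauert's criterion.

\emph{The end curve condition.}
The bundles $\cM^Q|_{\tX}$ form a natural system. The curves $\{y_{i^+}=0\}$ give (E1). Since $\Gamma$ is a tree, a divisor as in (E2) is supported at a smooth point of $E$ on some $E_v$ with $g_v>0$. It is cut out by a multiple of a fibre of $\tX\to E_v$. \qed

\section{The proof of (\ref{th:crit})}\label{s:proof}

\subsection{The inductive statement}\label{ss:G}
For a block $B$, condition $(\mathrm L_B)$ says $A^{\rm reg}=T^{\rm reg}$, which gives $(\mathrm F_B)$. If $B$ is irreducible, then $(\mathrm F_B)$ says $\dim A=\dim T$, which gives $(\mathrm L_B)$. So we may assume that $E$ has a bridge.

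A \emph{monomial subsheaf} of $\cL$ is a sheaf $\cF=\cI\cL$, where the ideal $\cI$ is trivial off the bridges and is generated by monomials at each bridge. A monomial section on $X_Y$ lies in $\cF$ exactly when the local equations of its cycle lie in $\cI$ at all points of $\Sigma_Y$. Under the hypothesis of (\ref{th:crit}), we prove $(\mathrm F_Y)$ and the following statement together, by induction on the number of blocks.
\begin{itemize}
\item[$(\mathrm G_Y)$] Let $\cL\in\Lambda$, let $\cF\subset\cL$ be a monomial subsheaf, and let $k\ge0$. Modulo $H^0_Y(\cL(-kY))$, every element of $H^0_Y(\cF)$ is a linear combination of monomial sections of $\cL$ lying in $\cF$.
\end{itemize}
We first record two consequences of $(\mathrm G_Y)$ at a point $q=E_v\cap E_w$ of $\Sigma_Y$, with $E_v\subset Y$.

(i) \emph{If $x^iy^j$ is a minimal monomial of $f\in H^0_Y(\cF)$, then $\cF$ contains a monomial section with exponent $(i,j)$ at $q$.}

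Indeed, $f$ lies in $J=(x^{i+1},y^{j+1},x^iy^j)$ but not in $J'=(x^{i+1},y^{j+1})$. Apply $(\mathrm G_Y)$ to $\cF\cap J\cL$ with $k>i$. One of the monomial sections obtained lies in $J$ but not in $J'$, so its exponent is $(i,j)$. In particular, $(\mathrm G_Y)$ implies (\ref{th:crit})(2).

(ii) Put $\epsilon_Y(\cL)=1$ if some element of $H^0_Y(\cL)$ is non-zero at $q$, and $\epsilon_Y(\cL)=0$ otherwise. Applying $(\mathrm G_Y)$ to $\mathfrak m_q\cL$ with $k=1$, we get
\[
H^0_Y(\mathfrak m_q\cL)=H^0_Y(\cL(-E_v))+H^0_Y(\cL(-E_w)).
\]
The two summands intersect in $H^0_Y(\cL(-E_v-E_w))$. Therefore
\begin{equation}\label{eq:eps}
\epsilon_Y(\cL)=d_{Y,v}(\cL)-d_{Y,v}(\cL(-E_w)).
\end{equation}

\subsection{One block}
Let $B$ be a block satisfying $(\mathrm L_B)$, and let $0\ne f\in H^0_B(\cF)$. Let $b$ be the part of $\operatorname{div}f$ supported on $B$. As a section of $\cL(-b)$, $f$ restricts to a regular section on $B$. Let $\beta_p$ be the order of this restriction at $p\in\Sigma_B$, and let $C_p\not\subset B$ be the other component of $E$ through $p$. Put $a=b+\sum\beta_pC_p$.

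By $(\mathrm L_B)$ there is a $g\in H^0_B(\cL(-a))$ with
\begin{equation}\label{eq:lift}
f-g\in H^0_B(\cL(-b-B)).
\end{equation}
The local equation of $a$ at $p$ is a monomial occurring in $f$. Hence $\cL(-a)\subset\cF$ on $X_B$. Repeating the construction with $f-g$, we reduce $(\mathrm G_B)$ in at most $k$ steps to the case $\cF=\cL$.

In that case, let $U$ be the sum of the spaces $H^0_B(\cL(-E_u))$ over all $E_u$ meeting $B$. By \eqref{eq:lift}, $U$ contains every section which is not regular or has a zero in $\Sigma_B$.

Suppose $U\ne H^0_B(\cL)$. Then the kernels of the evaluations at the points of $\Sigma_B$ all equal $U$. Moreover, regular sections of $\cL|_B$ exist, so they span $T$, and $(\mathrm L_B)$ gives $A=T$. Hence $\cL$ is monomial on $B$, and every section outside $U$ is a monomial section.

So in all cases $H^0_B(\cL)$ is spanned by $U$ and monomial sections. Iterate this $n$ times. The remainder is then a sum of sections, each of multiplicity at least $n/|\cV|$ at some point of $B$. By (\ref{lem:fin}), this proves $(\mathrm G_B)$.

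\subsection{Splicing}
Let $Y=Y_1\cup Y_2$, where the parts $Y_1\supset E_v$ and $Y_2\supset E_w$ meet only at the bridge $q=E_v\cap E_w$. Assume $(\mathrm F_{Y_i})$ and $(\mathrm G_{Y_i})$, and write $\epsilon_i=\epsilon_{Y_i}$.

Divide $\PP T^{\rm reg}$ for $Y$ according to the value at $q$. The classes vanishing at $q$ form a $\C^*$-bundle, since the two halves can be scaled independently. They contribute zero to the Euler characteristic. The other classes form the product of the corresponding spaces for $Y_1$ and $Y_2$. Hence
\[
z_Y(\cL)=\big(z_{Y_1}(\cL)-z_{Y_1}(\cL(-E_w))\big)\big(z_{Y_2}(\cL)-z_{Y_2}(\cL(-E_v))\big).
\]
By $(\mathrm F_{Y_1})$, \eqref{eq:hd} and \eqref{eq:eps}, the first factor equals $\sum_{I\subset\cV_{Y_1}\setminus v}(-1)^{|I|}\epsilon_1(\cL(-E_I))$. The second factor has the analogous form. The components of $Y_1$ other than $E_v$ do not meet $Y_2$, and symmetrically. Therefore
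\begin{equation}\label{eq:z}
z_Y(\cL)=\sum_{I\subset\cV_Y\setminus\{v,w\}}(-1)^{|I|}(\epsilon_1\epsilon_2)(\cL(-E_I)).
\end{equation}

Now assume also $(\mathrm L_Y)$. Suppose that $\cF$ contains monomial sections on $X_{Y_1}$ and on $X_{Y_2}$, with cycles $a^1,a^2$ and the same exponent $m$ at $q$. Since $q$ is a bridge, there is a cycle $a\ge0$ agreeing with $a^i$ near $Y_i$. Then $\cL(-a)$ is monomial on $Y$ and is contained in $\cF$ on $X_Y$. By $(\mathrm L_Y)$, $\cF$ contains a monomial section on $X_Y$ with exponent $m$.

By (\ref{ss:G})(i) for $Y_1$ and $Y_2$, this applies when $m$ is the initial exponent at $q$ of any non-zero $f\in H^0_Y(\cF)$. Subtracting a multiple of the monomial section raises the initial exponent. After finitely many steps the multiplicity at $q$ is as large as we wish, and (\ref{lem:fin}) gives $(\mathrm G_Y)$.

The same gluing, with $\cF=\cL$ and $m=(0,0)$, gives $\epsilon_Y=\epsilon_1\epsilon_2$. By \eqref{eq:hd} and \eqref{eq:eps} for $Y$, the right hand side of \eqref{eq:z} is then $h_Y(\cL)$. This proves $(\mathrm F_Y)$ and completes the induction.

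\subsection{The converse}
Blocks were treated in (\ref{ss:G}). Let $Y=Y_1\cup Y_2$ be as above. By induction the lifting condition holds for all smaller parts, so $(\mathrm G_{Y_i})$ and \eqref{eq:z} are available. Using (\ref{prop:gen})(1), $(\mathrm F_Y)$ and \eqref{eq:z}, and summing over cycles supported on $Y$, we get
\[
d_{Y,v}(\cL)=\sum_{a\ge0,\ a_v=0}z_Y(\cL(-a))=\sum_{j\ge0}(\epsilon_1\epsilon_2)(\cL(-jE_w)).
\]
Here the sum over the $a$ with $a_w=j$ telescopes. This is legitimate because, by (\ref{lem:fin}) on $Y_1$ and $Y_2$, only finitely many of these $a$ have $(\epsilon_1\epsilon_2)(\cL(-a))\ne0$.

The non-zero restrictions to $E_v$ of elements of $H^0_Y(\cL)$ have exactly $d_{Y,v}(\cL)$ different orders $j$ at $q$. For each such $j$, the monomial $y^j$ is minimal in a section. So $(\epsilon_1\epsilon_2)(\cL(-jE_w))=1$ by (\ref{ss:G})(i). The displayed equality now shows that every $j$ with this property occurs as an order.

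If $\cL$ is monomial on $Y$, then $(\epsilon_1\epsilon_2)(\cL)=1$ by $(\mathrm L_{Y_1})$ and $(\mathrm L_{Y_2})$. Hence $j=0$ occurs. The corresponding section is non-zero at $q$, and therefore has no zero in $\Sigma_Y$. This is $(\mathrm L_Y)$. \qed

\end{document}
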